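# Cognitive Hierarchies in $n$-Person Dirty-Faces Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Lin (2023) compared the dynamic cognitive hierarchy (DCH) solutions of two strategically equivalent versions of the two-person dirty-faces game. Below a cutoff discount factor, players claim weakly earlier in the sequential version than in the simultaneous version, whatever the distribution of levels. I extend this comparison to any number of players, any horizon and any number of observed dirty faces. For a player who sees one dirty face, the two-person cutoff remains exact at every horizon if and only if there are at most eight players. For every group size, I determine the exact cutoff at all sufficiently long horizons. For a player who sees several dirty faces, the ordering can fail at every discount factor, with one exception. Finally, for each fixed distribution of levels and horizon, the ordering holds without exception in all sufficiently large groups.

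## 1 Introduction

The dirty-faces game is a standard test of iterated reasoning. A player who sees $m$ dirty faces can learn his own face only through $m$ rounds of inference from the silence of others. An experimenter can run the game period by period, or can ask subjects to commit to plans. The two versions have the same reduced normal form, but their DCH solutions differ.

Proposition 6 of Lin (2023) gives the direction of the difference for two players and $T$ periods. A player who claims by period $t$ in the simultaneous version also does so in the sequential version if $t=T$, if $2^t\ge T+1$, or if the discount factor is at most an explicit cutoff $\overline\delta(T,t)$. This prediction is valuable because it does not depend on the distribution of levels.

Two forces are absent when there are only two players. First, a player who sees one dirty face has no bystanders to learn from. Second, nobody sees several dirty faces, so nobody waits for the outcome of another player's inference. This paper solves the comparison with both forces present.

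**Overview of the Results**

Proposition 1 concerns a player who sees one dirty face. Lin's cutoff is exact for $n\le8$ players, and eight cannot be replaced by nine. For every $n$ and $t$, a one-variable inequality gives the exact cutoff at all sufficiently long horizons. There is also a cutoff that is valid for all $n$ at once, and it is best possible whenever $2^t\le T+1$.

Proposition 2 concerns a player who sees $m\ge2$ dirty faces. The case $(m,t)=(2,T)$ is equivalent to the case $(1,T-1)$. In every other case the ordering fails at every discount factor. For $m\ge3$, the same player can follow the equilibrium strategy in the simultaneous version and never claim in the sequential version.

Proposition 3 fixes the distribution of levels. Under an explicit condition, which holds in all large groups, every strategic player claims weakly earlier in the sequential version, whatever he sees.

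Section 2 reviews earlier work, and Sections 3 and 4 present the model and its basic properties. Section 5 contains the main results, and Section 6 concludes. All proofs are in the appendices.

## 2 Related Literature

The cognitive hierarchy model is due to Camerer, Ho and Chong (2004). Lin and Palfrey (2024) extended it to extensive games and found that reducing the strategy set changes the solution of centipede games. Hu et al. (2025) tested that prediction. Battigalli (2026) proved that DCH is normal-form invariant, so that the effect comes entirely from the behavior of level 0. The reduction to a static problem in Lemma 1 is an instance of his observation.

The dirty-faces puzzle goes back to Littlewood (1953), and Weber (2001) and Bayer and Chan (2007) studied it experimentally. The closest work is Lin (2023). He solves the two-person game for every horizon and the three-person game for three periods. For three players, he compares the versions in an example with Poisson levels. To my knowledge, no general comparison for more than two players was previously available. The thresholds in Lemma 3 generalize his.

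The incentive to wait and learn from the actions of others is familiar from Chamley and Gale (1994). Here it is the reason the cutoff depends on the size of the group.

## 3 The Model

### 3.1 Dirty-Faces Games

There are $n\ge2$ players and $T\ge2$ periods. Faces are independently dirty with probability $p\in(0,1)$. Each player sees every face but his own, and it is publicly announced that some face is dirty.

In the *sequential* version, players simultaneously wait or claim in each period. The game ends after the first period with a claim, or after period $T$. A claim in period $u$ pays $\delta^{u-1}\alpha$ if the claimant's face is dirty and $-\delta^{u-1}$ otherwise, where $\delta\in(0,1)$. A player who does not claim receives zero.

In the *simultaneous* version, each player chooses a plan in $\{1,\dots,T+1\}$, and the plans are then carried out. Plan $u\le T$ claims in period $u$, and plan $T+1$ never claims.

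As in Lin (2023), claiming on the prior alone is unprofitable. I write
$$a=\frac{p\alpha}{1-p}\in(0,1),\qquad b=\frac a{1-a},\qquad c=n-2 .$$

### 3.2 Dynamic Cognitive Hierarchy Solution

Levels are i.i.d. and independent of faces, with a *prior* $(p_k)_{k\ge0}$ of full support. Level 0 randomizes uniformly at each information set. Level $k\ge1$ starts from the prior truncated to $\{0,\dots,k-1\}$, knows the strategies of these levels, updates by Bayes' rule and best responds. Ties are resolved in favor of the earliest claim, as in Propositions 4 and 5 of Lin (2023). Below, "level" means a level $k\ge1$ unless level 0 is named.

Let $s_m^k$ be the first period in which level $k$ claims on seeing $m$ dirty faces, with $s^k_m=T+1$ if he never claims. Hats denote the sequential version and tildes the simultaneous version. Statements without either apply to both.

Level 0 has not claimed before period $u$ with probability
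$$\hat g_u=2^{1-u},\qquad \tilde g_u=\frac{T+2-u}{T+1}.$$
By convexity, $\hat g_u\le\tilde g_u$ for $1\le u\le T+1$.

## 4 General Properties of the DCH Solution

Define
$$Q_k=\sum_{j=1}^{k-1}\frac{p_j}{p_0},\qquad D^k_m(u)=\sum_{1\le j<k:\ s^j_m<u}\frac{p_j}{p_0},$$
$$G^k_u=g_u+Q_k,\qquad F^k_m(u)=G^k_u-D^k_m(u).$$
I omit $k$ when it is clear. The behavior of levels up to $K$ depends on the prior only through $0=Q_1<Q_2<\dots<Q_K$, and every such sequence comes from some prior.

**Lemma 1.** *We have $s^k_0=1$. For $m\ge1$, $s_m^k$ is the smallest maximizer of $U^k_m$, where $U_m^k(T+1)=0$ and, for $u\le T$,*
$$U^k_m(u)=\delta^{u-1}\Big[aF_m(u)^mF_{m+1}(u)^{n-1-m}-F_{m-1}(u)^mF_m(u)^{n-1-m}\Big].\tag{1}$$
*Factors with exponent zero are omitted.*

**Lemma 2.** *Let $m\ge1$.*

1. *Suppose no level below $k$ claims by period $t$ on seeing $m$ dirty faces. Then no level up to $k$ claims by $t+1$ on seeing more than $m$. In particular, $F^k_{m'}(u)=G^k_u$ for all $m'\ge m$ and $u\le t+1$.*
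2. *On seeing $m$ dirty faces, no level claims by period $m$, and levels $1,\dots,m$ never claim.*
3. *If $Q_2>\sqrt a\,Q_k$, no level up to $k$ ever claims on seeing two or more dirty faces.*

Consider now a player who sees one dirty face, and write $Q=Q_k$. If no lower level has yet claimed on seeing one dirty face, his payoff in period $2\le u\le T$ is
$$V(u)=\delta^{u-1}G_u^c(aG_u-g_u)=(1-a)\delta^{u-1}G_u^c(bQ-g_u).$$
Put $V(T+1)=0$. The inequality $V(t)\ge V(t+1)$ is equivalent to
$$bQ\ge g_{t+1}+\frac{g_t-g_{t+1}}{1-\delta(G_{t+1}/G_t)^c}\quad(t<T),\qquad\qquad bQ\ge g_T\quad(t=T).$$
Call this condition $(C_t)$. It makes sense for every real $Q\ge0$.

**Lemma 3.** *Let $2\le t\le T$.*

1. *If $(C_t)$ holds, it continues to hold when $t$ or $Q$ increases.*
2. *If $s_1^k\le t$, then $(C_t)$ holds at $Q_k$.*
3. *If $(C_t)$ holds at $Q_k$, then $\max_{u\le t}U^k_1(u)\ge\max_uV(u)$.*

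*Proofs.* See Appendix A.

For two players, $(C_t)$ is also sufficient for claiming by $t$. For larger groups it need not be. If the player's own face is clean, the $n-2$ bystanders also see one dirty face, and some of them may be about to claim. Waiting lets him observe whether they do.

## 5 The Violation of Invariance under Strategic Equivalence

**Definition 1.** Given $(n,T,\delta)$, the two versions are *ordered at $(m,t)$* if
$$\tilde s^k_m\le t\ \Longrightarrow\ \hat s^k_m\le t$$
for every prior, every $a\in(0,1)$ and every level $k$.

By Lemmas 1 and 2, only the pairs with $1\le m\le n-1$ and $m<t\le T$ need to be considered.

### 5.1 One Dirty Face

For $2\le t\le T-1$, put
$$\eta=\frac{2^t}{T+1},\qquad\gamma=(T+2-t)\eta,\qquad\omega_\delta=\frac{\delta}{1-\delta},$$
$$\overline\delta(T,t)=\min\Big\{1,\frac{\gamma-2}{\gamma-\eta-1}\Big\},\qquad \underline\delta(T,t)=1-\frac{\max\{2-\eta,1\}}{\gamma-\eta}.$$
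The number $\overline\delta$ is Lin's two-person cutoff, capped at one. We always have $1/2\le\underline\delta<\overline\delta$.

Let $\delta_n(T,t)$ be the infimum of the discount factors at which the versions are not ordered at $(1,t)$, with value one if there are none. This is the $n$-person cutoff.

**Definition 2.** A discount factor $\delta<\overline\delta$ is *exposed* if, with $x=x(\delta)=\gamma+\eta\omega_\delta$, there is $z\in[(2+\omega_\delta)/x,\,1]$ such that
$$x-2<\delta\,(xz-z^{\,n-2}).\tag{2}$$
Let $\delta^\circ_n(T,t)$ be the infimum of the exposed discount factors, with value $\overline\delta$ if there are none.

To interpret (2), suppose level 0 is rare, and take a player who is just willing to claim at $t$ in the simultaneous version. The left side is his rescaled payoff from claiming at $t$ in the sequential version. The right side is his payoff from waiting one period when a fraction $z$ of the lower levels stays silent on seeing one dirty face.

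**Proposition 1.** *For every $n\ge2$, the versions are always ordered at $(1,T)$. For $2\le t\le T-1$, the following statements hold at $(1,t)$.*

1. *The versions are not ordered if $\delta>\overline\delta$. If $n\le\max\{8,\,2+3\gamma/5\}$, they are ordered for every $\delta\le\overline\delta$.*
2. *The versions are ordered for every $n$ if $\delta\le\underline\delta$. If $2^t\le T+1$, then $\lim_{n\to\infty}\delta_n(T,t)=\underline\delta(T,t)$. If $2^t>T+1$, then $\delta_n(T,t)<1$ for all large $n$.*
3. *For every $n$ and $t$, there is $T_0$ such that*
$$\delta_n(T,t)=\delta_n^\circ(T,t)\qquad\text{for all }T\ge T_0 .$$
*For these $T$, the cutoff equals $\overline\delta(T,t)$ if and only if $n\le\max\{8,\,2^t+3\}$.*

*Proof.* See Appendix B.

For example, take $t=2$ and let $T\to\infty$. The cutoff tends to $2/3$ for $n\le8$ and stays bounded below $2/3$ for each $n\ge9$. If instead $T\ge3$ is fixed and $n\to\infty$, it tends to $1/2$.

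### 5.2 Several Dirty Faces

**Proposition 2.** *Let $n\ge3$ and $T\ge3$.*

1. *The versions are ordered at $(2,T)$ if and only if they are ordered at $(1,T-1)$.*
2. *If $T\ge4$, then for every $\delta$ there are a prior and a value of $a$ such that*
$$\tilde s_2^4=3,\qquad\hat s^4_2=T,$$
$$\tilde s_m^{m+2}=m+1,\qquad\hat s_m^{m+2}=T+1\qquad\text{for all }3\le m<\min\{n,T\}.$$

*Proof.* See Appendix C.

The reversal in part 2 is caused by earlier claims among those who see one dirty face. A level that claims at $T-1$ in the sequential version, but later in the simultaneous version, provides usable information only in the former. A player who sees two dirty faces waits for this information. His own claim then comes too late to inform those who see three.

Since $\overline\delta(T,T-1)=1$ for $T\ge3$, the two propositions give a complete classification for up to eight players.

**Corollary 1.** *For $n\le8$, the versions are ordered at $(m,t)$ if and only if one of the following holds:*

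- *$m\le2$ and $t=T$;*
- *$m=1$, $t<T$ and $\delta\le\overline\delta(T,t)$.*

*This classification is false for every $n\ge9$. The only pair at which the versions are ordered for all $n$ and all $\delta$ is $(1,T)$.*

### 5.3 Large Groups

The counterexamples above use priors that put very little mass on level 0 and that depend on the game. With a fixed prior, all reversals disappear as the group grows.

**Proposition 3.** *Fix a prior and let $\pi=\min\{p_0,\dots,p_{T-1}\}$. If*
$$\delta\,(1-2^{1-T}p_0)^{n-2}\le\min\Big\{\frac1n,\ \frac{\pi^2}{2T(T+1)}\Big\},\tag{3}$$
*then $\hat s^k_m\le\tilde s_m^k$ for every $a$, $k$ and $m$.*

*Proof.* See Appendix C.

Given the prior and the horizon, (3) holds for all $\delta$ once $n$ is large. It also holds for all $n$ once $\delta$ is small. In a large group, some level 0 player is likely to end the game at once, so even patient players cannot afford to wait.

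## 6 Conclusion

This paper has identified how far the prior-free comparison of the two versions extends beyond two players. For up to eight players the answer is complete. For larger groups, every case either is settled or reduces to the ordering for one dirty face.

The cutoff for that ordering always lies between $\underline\delta$ and $\overline\delta$, and Proposition 1 determines it at all sufficiently long horizons. I have not determined its exact value at short horizons when $n>\max\{8,2+3\gamma/5\}$. There, players in the simultaneous version may also delay in order to learn from bystanders.

## Appendix A: Omitted Proofs for General Properties

### Proof of Lemma 1

A player who sees no dirty face knows that his own is dirty and claims at once.

Let $m\ge1$. Given the faces, the opponents' plans are independent. An opponent who sees $m'$ dirty faces has not claimed before $u$ with subjective probability $F_{m'}(u)/(1+Q_k)$.

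If the player's face is dirty, $m$ opponents see $m$ dirty faces and the others see $m+1$. If it is clean, these counts are $m-1$ and $m$. Plan $u$ therefore has expected payoff $(1-p)U_m^k(u)/(1+Q_k)^{n-1}$.

In the sequential version, a player who waits reaches each period with positive probability. Conditioning on reaching $u$ divides the payoffs of all plans $v\ge u$ by the same positive number. He thus claims at $u$ exactly when $U(u)\ge U(v)$ for all $v>u$. The first such $u$ is the smallest maximizer. ∎

### Proof of Lemma 2

For part 1, suppose $j\le k$ is the lowest level that claims by $t+1$ on seeing some $m'>m$. Through period $t+1$ we have $F^j_{m'-1}=F^j_{m'}=F^j_{m'+1}=G^j$. His payoff from claiming is then $\delta^{u-1}(a-1)G_u^{n-1}<0$, a contradiction.

The same negative payoff applies in period 1, and it applies to level 1 in every period. This gives part 2 for $m=1$, and part 1 gives the induction step.

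For part 3, level 1 never claims on seeing one dirty face. Hence $F^j_1/G^j\ge Q_2/Q_k>\sqrt a$ for all $j\le k$. By part 1, the lowest level that claims on seeing two dirty faces has a payoff with the sign of $aG_u^2-F_1(u)^2$. That level must therefore exceed $k$. Part 1 covers more than two dirty faces. ∎

### Proof of Lemma 3

Let $\Psi(\Delta,G)=\Delta/[1-\delta(1-\Delta/G)^c]$ for $0<\Delta<G$. This is nondecreasing in $G$, and
$$\frac1{\Psi}=\frac{1-\delta}\Delta+\frac\delta G\sum_{i=0}^{c-1}\Big(1-\frac\Delta G\Big)^i .$$
Hence $\Psi$ increases with $\Delta$, and $Q/\Psi(\Delta,g+Q)$ increases with $Q$.

For $t<T$, condition $(C_t)$ reads $bQ\ge g_{t+1}+\Psi(g_t-g_{t+1},G_t)$, and it implies $(C_T)$. Part 1 follows because $g_t$, $g_t-g_{t+1}$ and $G_t$ are nonincreasing in $t$.

For part 2, let $j\le k$ be the lowest level that claims by $t$, say at $s$. By Lemma 2, his payoff equals $V$ in periods $2,\dots,t+1$. So $(C_s)$ holds at $Q_j$, and part 1 applies.

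For part 3, let $r\le t$ be the first period at which $(C_r)$ holds at $Q_k$. By part 1, $r$ maximizes $V$. By parts 1 and 2, no lower level claims before $r$ on seeing one dirty face. Hence $U_1^k(r)=V(r)$. ∎

## Appendix B: Omitted Proofs for One Dirty Face

### B.1 Preliminary Inequalities

Fix $2\le t\le T-1$. From $\gamma\ge3\eta$ and $\gamma=2^t-(t-1)\eta$, we get $\gamma\ge3$ and $\gamma+\eta\ge4$.

Put $\Omega=\omega_{\underline\delta}$. It equals $(\gamma-2)/(2-\eta)$ if $\eta\le1$ and $\gamma-\eta-1$ if $\eta\ge1$. In both cases $\Omega\ge1$. If $\eta<1$, then $\omega_{\overline\delta}=(\gamma-2)/(1-\eta)$, and otherwise $\overline\delta=1$. The numbers $\eta$, $\gamma$ and $\gamma-\eta$ increase with $t$, so both cutoffs are nondecreasing in $t$.

Fix a level $k$ and define
$$q=2^tQ_k,\qquad H=q+1,\qquad B=bq,\qquad X=aH=1+(1-a)(B-1),$$
$$\rho=\Big(\frac H{H+1}\Big)^c,\qquad d=\delta\rho,\qquad\tilde d=\delta\Big(1-\frac\eta{q+\gamma}\Big)^c,\qquad\sigma=\frac{cd}{H+1}.$$
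Write $\omega=\omega_d$ and $\tilde\omega=\omega_{\tilde d}$. Then $(\hat C_t)$ reads $B\ge2+\omega$, and $(\tilde C_t)$ reads $B\ge\gamma+\eta\tilde\omega$.

The slack in $(\hat C_t)$ is measured by
$$\epsilon=(1-d)(B-2-\omega),\qquad E=(1-a)\epsilon=a(H+1)-2-d(X-1).$$
Since $\ln(1+1/H)\ge1/(H+1)$, we also have
$$\sigma\le\rho\ln(1/\rho)\le\min\{1/\mathrm e,\ 1-\rho\}.\tag{B.1}$$

**Lemma 4.** *Suppose $(\tilde C_t)$ holds and $\delta\le\overline\delta$. Then $\epsilon\ge1-\rho$ and $B\ge\min\{4,3+\omega\}$. In particular, $(\hat C_t)$ holds. If $\delta\le\underline\delta$, then also $B\ge2+\omega+\Omega$.*

*Proof.* If $\eta\ge1$, the monotonicity of $\Psi$ gives $\eta(1+\tilde\omega)\ge1+\omega$. So $B\ge\gamma-\eta+1+\omega=2+\omega+\Omega$, which implies every assertion.

If $\eta<1$, then $\tilde d\ge d$, so $B\ge\gamma+\eta\omega\ge4+\eta(\omega-1)\ge\min\{4,3+\omega\}$. Since $1-\eta\le(\gamma-2)/\omega_\delta$,
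$$B-2-\omega\ge(\gamma-2)\Big(1-\frac\omega{\omega_\delta}\Big)=(\gamma-2)\frac{1-\rho}{1-d}.$$
This gives $\epsilon\ge1-\rho$. If $\delta\le\underline\delta$, then $\omega\le\Omega$, and $\gamma+\eta\omega=2+(2-\eta)\Omega+\eta\omega\ge2+\Omega+\omega$. ∎

Say that level $k$ *gains from delay at $t$* if $(\hat C_t)$ holds but $\hat U_1^k(t+1)>\hat V(t)$. Lemma 3 gives the following criterion.

> **(D)** If $(\hat C_t)$ holds and level $k$ gains from delay at none of $t,\dots,T-1$, then $\hat s_1^k\le t$.

Put $Y=2^t\hat F_1(t+1)$, $z=Y/H$ and $\Sigma(z)=\sum_{i=0}^{c-1}z^i$.

**Lemma 5.** *Suppose level $k$ gains from delay at $t$. Then $c\ge2$, $\ 1/2<z<1$, $\ 1<X<\Sigma(z)<c$, $\ Xz\ge2-a$, and*
$$B-2<d\,[Bz-z^c+b(z-z^c)],\tag{B.2}$$
$$(1-z)\big[(1-d)X-\sigma(X-1)\big]\le E<d(1-z)\big[\Sigma(z)-X\big],\tag{B.3}$$
$$\frac a{1+a}=\frac b{1+2b}<\sigma,\qquad\text{so that } a<\tfrac35\text{ and } b<\tfrac32,\tag{B.4}$$
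$$a(1-\sigma)<M_c\,z\,\Sigma(z),\qquad\text{where } M_c=(c-1)^{c-1}/c^c .\tag{B.5}$$

*Proof.* Since $F_2\le G$, a gain from delay implies
$$a(H+1)-2<d(Xz-z^c).\tag{B.6}$$
Dividing by $1-a$ gives (B.2), and subtracting $d(X-1)$ gives the upper bound in (B.3). As $E\ge0$ and $B\ge2$, it follows that $z<1$ and $1<X<\Sigma(z)<c$.

Because $z<1$, some lower level claims by $t$. If $j$ is the lowest such level, then $Y-1\ge2^tQ_j$. By Lemma 3, $(\hat C_t)$ holds at $2^{-t}(Y-1)$. With $d'=\delta(Y/(Y+1))^c$, this gives
$$a(Y+1)-2\ge d'(aY-1),\qquad Xz=aY\ge2-a .$$
The second inequality and (B.6) give $z>1/2$. The first gives
$$E\ge(1-d)X(1-z)-(d-d')(aY-1).\tag{B.7}$$

Since $d'/d=(1-\frac{1-z}{Y+1})^c$, Bernoulli's inequality gives $d-d'\le cd(1-z)/(Y+1)$. Also $(aY-1)/(Y+1)\le(X-1)/(H+1)$. These two facts turn (B.7) into the lower bound in (B.3).

The two bounds in (B.3) imply $X-\sigma(X-1)<dc=\sigma(H+1)$. Thus $X<\sigma(H+X)$, which is (B.4).

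Finally, (B.7) and the upper bound in (B.3) give
$$X(1-z)<(d-d')aY+d'-dz^c\le\sigma X(1-z)+d'(1-z^c).$$
Here I used $d-d'\le\sigma(1-z)/z$. Divide by $H(1-z)$ and use $d'/Y\le Y^{c-1}/(Y+1)^c\le M_c$ to obtain (B.5). ∎

**Lemma 6.** *Suppose $\delta_1<\overline\delta$ is not exposed and $B\ge x(\delta_1)$. Then $B-2\ge\delta_1(Bz-z^c)$ for all $z\in[(2+\omega_{\delta_1})/B,\,1]$.*

*Proof.* Put $y=2+\omega_{\delta_1}$ and $x=x(\delta_1)$. Then $x>y$ and $y-2=\delta_1(y-1)$. For any $B'$ and $z\le1$ with $B'z\ge y$, subtracting $B'z-2\ge\delta_1(B'z-1)$ shows that
$$B'-2<\delta_1(B'z-z^c)\ \Longrightarrow\ z<1\ \text{ and }\ B'<\delta_1\Sigma(z).\tag{B.8}$$
The converse holds when $B'z=y$.

Suppose the lemma fails at $z$. The left inequality in (B.8) then also holds at $B'=\max\{x,y/z\}\le B$. If $B'=x$, then $\delta_1$ is exposed. Otherwise $z<y/x<1$ and $x<B'<\delta_1\Sigma(z)\le\delta_1\Sigma(y/x)$. By the converse of (B.8), $\delta_1$ is again exposed. ∎

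### B.2 Proof of Proposition 1: Sufficiency

By Lemma 3, $s_1^k\le T$ if and only if $bQ_k\ge g_T$. Since $\hat g_T\le\tilde g_T$, the versions are ordered at $(1,T)$.

Now suppose $\tilde s_1^k\le t\le T-1$ and $\delta\le\overline\delta$. By Lemmas 3 and 4, both $(\tilde C_{t'})$ and $(\hat C_{t'})$ hold for all $t'\ge t$. By (D), it remains to exclude a gain from delay at each $t'\in\{t,\dots,T-1\}$.

The hypotheses of Steps 1–3 pass from $t$ to $t'$. In those steps I therefore assume a gain from delay at $t$ and derive a contradiction.

***Step 1: $c\le3\gamma/5$.*** Let $v=c/(H+1)$, so that $d\le\mathrm e^{-v}$. By (B.4), $\sigma>B/(q+2B)$. Hence
$$1<\sigma(q/B+2)\le\mathrm e^{-v}(c/B+2v).$$
It follows that $c/B>\mathrm e^v-2v\ge2-2\ln2>3/5$. This contradicts $B\ge\gamma$.

***Step 2: $\delta\le\underline\delta$.*** By Lemma 4, $B\ge2+\omega+\Omega\ge2+2\omega$.

If $c\le H$, then $b(z-z^c)\le b(c-1)(1-z)\le B(1-z)$. So (B.2) gives $B-2<dB$, that is, $B<2+2\omega$.

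If $c>H$, then $\rho\le1/2$, so $\omega\le\Omega/(2+\Omega)\le\Omega/3$. Now (B.2) and (B.4) give $B-2<d(B+2)$, that is, $B<2+4\omega\le2+\omega+\Omega$.

Both cases contradict Lemma 4.

***Step 3: $c\le6$.*** Here $1<X<6$. The concave function $J(r)=1-(1-r)^6-Xr$ is maximized on $[0,1]$ at $r^*=1-(X/6)^{1/5}$. Put $r=\min\{1-z,r^*\}>0$ and $K=15-20r^*>0$.

By (B.3), $E<dJ(1-z)\le dJ(r)$. Using $E\ge0$ and $(1-r)^6\ge1-6r+15r^2-20r^3$, we obtain
$$r\big[(1-d)X-\sigma(X-1)\big]\le E<dr(6-X-Kr)\le\frac{d(6-X)^2}{4K}.\tag{B.9}$$
Direct evaluation shows that $K\ge10$ if $X\ge1.8$, that $K\ge11$ if $X\ge2$, and that $K\ge12.5$ if $X\ge3.5$.

*Case 1: $\omega\le1$.* Lemma 4 gives $B\ge3+\omega$. With (B.4), this yields $E\ge0.4(1-d)$ and $X\ge1.8+0.4\omega$. Then (B.9) gives
$$0.4<\omega(4.2-0.4\omega)^2/40\le0.361,$$
a contradiction.

In the remaining cases $\omega>1$. Then $B\ge4$, and
$$B-6d-2\epsilon=\frac{(\omega-1)(B-4)}{1+\omega}\ge0.\tag{B.10}$$

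*Case 2: $\omega>1$ and $a\ge1/6$.* Since $\rho>1/2$, (B.1) gives $\sigma<\frac12\ln2<\frac8{23}$. So $a<8/15$ by (B.4), and $X\ge2$.

With $y=1-\rho$, we also have
$$\sigma\le y(1-y/2)\le\frac{5y}{4+5y}.$$
Hence (B.4) and Lemma 4 give $a<5y/4\le5\epsilon/4$.

Because $1-a>5/11$, the function $B\,[5-(1-a)(B-1)]^2$ decreases in $B\ge4$ as long as the bracket, which equals $6-X$, is positive. Since $d\le B/6$, we get $d(6-X)^2\le\frac23(2+3a)^2$. Now (B.9) gives
$$\tfrac45a(1-a)<(2+3a)^2/66 .$$
The left side minus the right side is concave in $a$ and positive at both $1/6$ and $8/15$. This is a contradiction.

*Case 3: $\omega>1$ and $a<1/6$.* Here $X\ge3.5$, $\sigma\le\epsilon$ and $b<(1+2b)\sigma\le7\epsilon/5$. Using (B.9), (B.10) and $B-X=b(X-1)$,
$$dKr<6d-X+\sigma(X-1)\le(b+\sigma)(X-1)-2\epsilon\le\tfrac{12}5\epsilon\big(X-\tfrac{11}6\big).$$
Therefore
$$KE<dKr(6-X)<\tfrac{12}5\epsilon\big(X-\tfrac{11}6\big)(6-X)\le\tfrac{125}{12}\epsilon .$$
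But $KE\ge\frac{25}2\cdot\frac56\epsilon=\frac{125}{12}\epsilon$, a contradiction.

***Step 4: $\delta<\delta_n^\circ(T,t)$ and $T$ large.*** Fix $t_1\ge t$ with $2^{t_1}>2c$. For large $T$, we have $\eta\le1/20$ and $\gamma\ge5c/3$ at period $t_1$. Step 1 then excludes a gain from delay from $t_1$ onward.

Suppose there is a gain at some $t'\in[t,t_1)$, and evaluate the quantities of Section B.1 at $t'$. In particular, $\eta\le1/20$.

Put $s=\ln(1/\rho)$, $\tau=\tilde d/d$ and $h(y)=By-y^c$. Bernoulli's inequality gives $\tilde d\ge\delta\rho^\eta$, so $\tau\ge\mathrm e^{0.95s}$. Also $q=B/b>2$, so $\ln(1+1/q)\le\frac32\ln(1+1/H)=3s/(2c)$. Thus
$$1+\xi:=\frac\tau{1+1/q}\ge\exp\big[(0.95-1.5/c)s\big]>1.\tag{B.11}$$
Since $b(z-z^c)\le h(z)/q$, inequality (B.2) gives
$$(1+\xi)(B-2)<\tilde d\,h(z).\tag{B.12}$$
In particular, $4+\eta(\tilde\omega-1)\le B<2+2\tilde\omega$. Hence $\tilde d>1/2$ and $B>4$.

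Apply Lemma 6 at the original period $t$, with $\delta_1=\tilde d\le\delta$. Its hypothesis on $B$ follows from $(\tilde C_{t'})$, because $\gamma$ and $\eta$ increase with the period. It gives $\tilde d\,h\le B-2$ on $[z_0,1]$, where $z_0=(2+\tilde\omega)/B<1$.

Write $\Sigma=\Sigma(z)$ and $\Sigma_0=\Sigma(z_0)$. By (B.12), $z<z_0$. By the converse of (B.8), $\tilde d\,\Sigma_0\le B$. Since $h(y)=B-1+(1-y)(\Sigma(y)-B)$, inequality (B.12) also gives
$$\xi(B-1)<h(z)-h(z_0)\le(z_0-z)(\Sigma-B).$$
Thus $4<B<\Sigma<\Sigma_0<2B$, and $c\ge5$.

Expanding $\Sigma^2$ shows that $\Sigma^2\le\Sigma+2\Sigma'(z)$. By convexity, $z_0-z\le2(\Sigma_0-\Sigma)/[\Sigma(\Sigma-1)]$. Therefore
$$\xi<\frac{2(\Sigma-B)(\Sigma_0-\Sigma)}{3\,\Sigma(\Sigma-1)}.$$
This has two consequences.

- Since $(\Sigma-B)/(\Sigma-1)<4/7$, we get $\Sigma_0/\Sigma>1+21\xi/8$.
- Since $(\Sigma-B)(2B-\Sigma)\le\Sigma^2/8$, we get $\xi<1/9$.

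By (B.11), $\xi\ge0.65s$. Hence $s<1/5$ and $\tau\Sigma_0/\Sigma>1+2.65s$. By (B.1), $\sigma\le s/(1+s)$. It follows that
$$(1-2\sigma)\,\tau\,\frac{\Sigma_0}\Sigma>\frac{(1-s)(1+2.65s)}{1+s}>1.$$

On the other hand, (B.3) and (B.4) give
$$d\Sigma>X-\sigma(X-1)\ge(1-\sigma)(1-a)B>(1-2\sigma)B\ge(1-2\sigma)\tilde d\,\Sigma_0 .$$
These two displays contradict each other. ∎

### B.3 Proof of Proposition 1: Necessity

In Steps 5–7, I let $a\to0$ with $Q_j=y_j/a$, for finitely many fixed numbers $0<y_2<y_3<\cdots$, and with $ca\to0$. By Lemma 2(3), $F_2=G$ for the levels concerned. Hence
$$U_1^k(u)/Q_k^c=\delta^{u-1}\big[aF_1(u)-g_u(F_1(u)/G_u)^c\big]+o(1).\tag{B.13}$$

For $u<T$, condition $(C_u)$ eventually holds if $y_k>\theta_u$ and eventually fails if $y_k<\theta_u$, where $\theta_u=(g_u-\delta g_{u+1})/(1-\delta)$. With $x=x(\delta)$,
$$2^t\hat\theta_u=2^{t-u}(2+\omega_\delta),\qquad2^t\tilde\theta_u=x-(u-t)\eta .$$
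Level 2 has payoff $V$, so he claims by $u$ exactly when $(C_u)$ holds.

***Step 5: $\delta>\overline\delta$.*** Here $\tilde\theta_t<\hat\theta_t$. Any $y_2$ strictly between these numbers gives $\tilde s^2_1\le t<\hat s^2_1$ for small $a$.

***Step 6: long horizons.*** As $T\to\infty$, we have $\overline\delta\to(2^t-2)/(2^t-1)$, and $x(\delta)\to2^t$ uniformly over $\delta\le\overline\delta$. Put
$$c^*=\frac{2^t(2^t-1)}{2^t-2}=2^t+1+\frac2{2^t-2}.$$

By (B.8), an exposed $\delta$ satisfies $x<\delta c$. So if $c<c^*$, no discount factor is exposed for large $T$.

Equality $c=c^*$ occurs only for $t=2$ and $c=6$. In that case, for $\delta<\overline\delta$, we have $x\ge3$ if $\omega_\delta\le1$, $x\ge4$ if $1\le\omega_\delta\le2$, and $x\ge2+\omega_\delta$ if $\omega_\delta\ge2$. Each bound gives $x\ge6\delta$, so again no discount factor is exposed.

With Steps 4 and 5, this proves part 3 for $c\le c^*$, that is, for $n\le\max\{8,2^t+3\}$.

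Now let $c>c^*$. By the converse of (B.8), some fixed $\delta_*<(2^t-2)/(2^t-1)$ is exposed for all large $T$. It remains to show that, for large $T$, the ordering fails at every exposed $\delta\le\delta_*$.

By concavity, (2) holds at
$$z=\max\big\{(2+\omega_\delta)/x,\ (x/c)^{1/(c-1)}\big\}.$$
This number is bounded away from one, uniformly over $\delta\le\delta_*$ and large $T$. Choose $2^ty_2$ slightly above $xz$ and $2^ty_3$ slightly above $x$. We may assume $y_2<1-\kappa$ and $y_3<2$, where $\kappa>0$ does not depend on $\delta$ or $T$.

Inequality (2) implies $x<2+2\omega_\delta$, so neither level claims before $t$ in the sequential version. Level 2 claims at $t$. By (2) and (B.13), level 3 strictly prefers $t+1$ to $t$. Thus $\hat s_1^3>t$.

In the simultaneous version, level 2 does not claim by period $\kappa T$, since $\tilde g_u>y_2$ until then. Level 3 therefore has payoff $V$ until then, and he satisfies $(\tilde C_t)$. His limiting payoff is at least $\delta^t/(T+1)$ at $t$ and at most $2\delta^{\kappa T-1}$ after $\kappa T$. For large $T$, uniformly over $\delta\le\delta_*$, it follows that $\tilde s^3_1\le t$.

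***Step 7: large groups with $\eta\le1$.*** Let $j=\lceil\Omega/\eta\rceil$. I first show that $2\underline\delta^{\,j}\le\eta$.

- If $t=2$, then $\Omega=1$, and $2\underline\delta^{\,j}=2^{1-j}\le1/j\le\eta$.
- If $t\ge3$, then $\Omega\ge2$, so $\underline\delta^{\,\Omega}\le4/9$. Hence $\underline\delta^{\,j}\le(4/9)^{1/\eta}<\eta/2$, because $y(4/9)^y\le1/(\mathrm e\ln\frac94)<1/2$ for all $y>0$.

Put $\bar x=2/(1-\delta)$. For every $\delta$ slightly above $\underline\delta$,
$$x<\bar x,\qquad2+\omega_\delta<x-(j-1)\eta,\qquad\bar x-\gamma>\delta^{j+1}\bar x.\tag{B.14}$$
The first inequality is equivalent to $\delta>\underline\delta$. At $\underline\delta$, the second reads $(j-1)\eta<\Omega$. The third is $2(1+\delta+\dots+\delta^j)>\gamma$, and its weak form at $\underline\delta$ is $2\underline\delta^{\,j}\le\eta$.

Choose $2^ty_4$ slightly below $\bar x$ and $2^ty_2$ slightly above $2+\omega_\delta$. Then choose $y_3>y_2$ so close to $y_2$ that $2^ty_3<x-(j-1)\eta$ and
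$$y_k-\hat g_t<\delta\,[y_k-(y_3-y_2)]\qquad(k=3,4).\tag{B.15}$$
Let $c\to\infty$ with $a=c^{-2}$.

In the sequential version, none of these levels claims before $t$, and level 2 claims at $t$. So $(F_1/G)^c\to0$ in period $t+1$ for levels 3 and 4. By (B.13) and (B.15), level 3, and then level 4, strictly prefers $t+1$ to $t$.

In the simultaneous version, levels 2 and 3 do not claim before $\min\{t+j,T\}$. Level 4 has payoff $V$ through that period and satisfies $(\tilde C_t)$. By (B.14), his later limiting payoffs are at most $\delta^{t+j}y_4<\delta^{t-1}(y_4-\tilde g_t)$.

Thus $\tilde s_1^4\le t<\hat s_1^4$ for all large $n$. Together with Step 2, this gives $\delta_n\to\underline\delta$.

***Step 8: large groups with $\eta>1$.*** Here $T\ge4$. Let $N=c^{1/3}\to\infty$, and set
$$a=\frac{1-1/N}{N^3},\qquad\delta=1-\frac{2}{9N^3},\qquad Q_k=N^5+NZ_k\quad(2\le k\le T-1).$$
Here $Z_2=0$ and $Z_k=M^{k-2}$ for $k\ge3$, where $M$ is a large constant depending only on $T$.

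Lemma 2(3) gives $F_2=G$. Write $D_1^k(u)=N\zeta_u$. Then
$$(G_u/Q_k)^c=1+g_uN^{-2}+O(N^{-4}),\qquad(F_1(u)/G_u)^c=1-\zeta_u/N+O(N^{-2}),$$
and $aF_1(u)=N^2-N+O(N^{-2})$. Hence
$$U_1^k(u)/Q_k^c=N^2-N+N^{-1}\big[g_u(\zeta_u-1)-\tfrac29(u-1)\big]+O(N^{-2})\qquad(2\le u\le T).$$

For level 2 we have $\zeta=0$. Since $1/(T+1)<2/9$ and $1/8<2/9<1/4$, he claims at 2 in the simultaneous version and at 3 in the sequential version.

For $k\ge3$, suppose level $k-1$ claims at $r<T$ and levels $2,\dots,k-2$ claim earlier. Then $\zeta_u=Z_k$ for $u>r$, and $\zeta_u\le Z_k/M$ for $u\le r$. For large $M$, the bracket is uniquely maximized at $r+1$.

By induction, $\tilde s^t_1=t$ and $\hat s^t_1=t+1$ for all large $n$. This completes the proof of Proposition 1. ∎

## Appendix C: Omitted Proofs for Several Dirty Faces and Large Groups

### Proof of Proposition 2

***Step 1: a level that gains from delay has $z>\sqrt a$.*** Suppose instead that $z^2\le a$. By (B.1) and (B.5),
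$$\tfrac58a<M_c\,z\,\Sigma(z).$$

If $c\ge3$, this gives $\frac58z<M_c\Sigma(z)$. That inequality fails at $z=1/2$, since $2M_c\le8/27$. It fails at $z=1$, since $cM_c\le4/9$. By the convexity of $\Sigma$, it fails on all of $[1/2,1]$, contradicting Lemma 5.

If $c=2$, then $\frac52a<z+z^2\le\sqrt a+a$. So $a<4/9$ and $z+z^2<10/9$. But Lemma 5 gives $z+z^2>Xz\ge2-a>14/9$.

***Step 2: who claims on seeing two dirty faces in the sequential version.*** Let $P(k,r)$ be the statement $\hat F^k_1(r)\le\sqrt a\,\hat G^k_r$. Since $D/G$ is nondecreasing in the period, $P(k,r)$ implies $P(k,r')$ for $r\le r'\le T$.

Suppose $P(k,r)$ holds. Some lower level claims by $r-1$ on seeing one dirty face, so $(\hat C_{r-1})$ holds at $Q_k$. By Step 1 and (D), $\hat s_1^k\le r-1$. Hence $\hat F_1^{k+1}(r)=\hat F_1^k(r)$, and $P(k+1,r)$ holds.

Suppose next that some level up to $k$ claims by $r$ on seeing two dirty faces. By (1) and Lemma 2, the lowest such level $j$ satisfies $P(j,r)$. So $P(k,r)$ holds.

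Conversely, suppose $P(k,T)$ holds, and let $r$ be the first period with $P(k,r)$. By the previous paragraph, no lower level claims before $r$ on seeing two dirty faces. Hence
$$\hat U_2^k(r)=\delta^{r-1}G_r^{n-3}\big(aG_r^2-F_1(r)^2\big)\ge0 .$$
Thus $\hat s^k_2\le T$ if and only if $P(k,T)$ holds.

***Step 3: proof of part 1.*** Suppose the versions are ordered at $(1,T-1)$ and $\tilde s_2^k\le T$. The lowest level $j\le k$ with $\tilde s^j_2\le T$ satisfies $\tilde D^j_1(T)\ge(1-\sqrt a)\tilde G^j_T$. Since $\hat D_1^j(T)\ge\tilde D_1^j(T)$ and $\hat G\le\tilde G$, statement $P(j,T)$ holds. By Step 2, $\hat s_2^k\le T$.

Conversely, suppose $\tilde s_1^k\le T-1<\hat s_1^k$. By Step 2, no level up to $k$ ever claims on seeing two dirty faces in the sequential version. If one of them does so in the simultaneous version, the ordering fails at $(2,T)$.

Otherwise, let $Q_{k+1}\to\infty$ with the lower $Q_j$ fixed. For level $k+1$, the ratio $F_1(T)/G_T$ tends to one in the sequential version and to zero in the simultaneous version. Step 2, (1) and Lemma 2 then give $\tilde s_2^{k+1}\le T<\hat s_2^{k+1}$.

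***Step 4: proof of part 2.*** Use the thresholds $\theta_u$ of Section B.3. Since $2^{T-1}\ge T+1$, we can choose
$$\hat\theta_{T-1}<y_2<\min\{\hat\theta_{T-2},\tilde\theta_{T-1}\},\qquad y_3>\max\{y_2,\ 1/(1-\delta)\}.$$
Choose $R>y_3^2$ so close to $y_3^2$ that
$$R-y_3^2<\delta^{T-3}(R-y_2^2).$$
Set $Q_2=y_2/a$, $Q_3=y_3/a$ and $Q_4=\sqrt R\,a^{-3/2}$, and let $a\to0$.

On seeing one dirty face, level 2 claims at $T-1$ in the sequential version and not before $T$ in the simultaneous version. By (B.13), level 3 claims at 2 in both, because $y_3-g_2>\delta y_3$. By Lemma 2(3), levels up to 3 never claim on seeing more dirty faces.

For level 4 and $3\le u\le T$, it follows that
$$a^2U^4_2(u)/Q_4^{n-3}\to\delta^{u-1}(R-y_3^2).$$
The one exception is $u=T$ in the sequential version, where the limit is $\delta^{T-1}(R-y_2^2)$. So $\tilde s_2^4=3$ and $\hat s_2^4=T$ for small $a$. Fix such an $a$.

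In the sequential version, no level up to 4 claims by $T-1$ on seeing two dirty faces. Repeated use of Lemma 2(1) gives $\hat s_m^{m+2}=T+1$ for all $m\ge3$.

In the simultaneous version, argue by induction on $m$, for $3\le m<\min\{n,T\}$. Suppose $m+1$ is the lowest level that ever claims on seeing $m-1$ dirty faces, and that he claims at $m$. By Lemma 2, no level below $m+2$ ever claims on seeing $m$ or more.

As $Q_{m+2}\to\infty$ with the lower $Q_j$ fixed,
$$\tilde U_m^{m+2}(u)/Q_{m+2}^{n-1}\to a\delta^{u-1}\qquad(m<u\le T).$$
Earlier claims are excluded by Lemma 2(2). A large $Q_{m+2}$ therefore gives $\tilde s^{m+2}_m=m+1$. ∎

### Proof of Proposition 3

The case $T=2$ follows from Proposition 1 and Lemma 2, so let $T\ge3$. Put
$$\lambda=1-2^{1-T}p_0,\qquad\mu=\frac{\pi^2}{2T(T+1)}.$$
For $0\le Q\le1/p_0-1$ we have $G_s\le1/p_0$. Hence $\hat G_u\le\lambda\hat G_s$ whenever $s<u\le T$.

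***Step 1: $\hat s_m^k$ is nonincreasing in $k$.*** Assume this holds through level $k$, for every $m$. Let $m\ge1$ and $s=\hat s_m^k\le T$. By Lemma 2, $F_m(s)=F_{m+1}(s)=G_s$ for both level $k$ and level $k+1$.

Since $U_m^k(s)\ge0$, we have $F_{m-1}(s)^m\le aG_s^m$. So some lower level claims before $s$ on seeing $m-1$ dirty faces. By the induction hypothesis, so does level $k$.

Passing from $k$ to $k+1$ therefore leaves $F_{m-1}(u)$ unchanged for $u\ge s$, and leaves $F_m(u)$ unchanged for $u>s$. Put $w=p_k/p_0$. Differentiating (1) with respect to the added mass shows that $U_m(s)$ rises by at least
$$I=\delta^{s-1}a\int_0^w(G^k_s+y)^{n-2}\,dy .$$
For $s<u\le T$, the payoff $U_m(u)$ rises by at most
$$(n-2)\,\delta^{u-1}a\int_0^w(G_u^k+y)^{n-2}\,dy\le(n-2)\delta\lambda^{n-2}I\le I,$$
where the last inequality uses (3). Hence $\hat s_m^{k+1}\le s$.

***Step 2: a sufficient condition for claiming.*** Let $r=\hat D^k_{m-1}(t)/\hat G^k_t$. I show that
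$$(1-r)^m\le(1-\mu)a\quad\Longrightarrow\quad\hat s_m^k\le t.\tag{C.1}$$
If a lower level claims before $t$ on seeing $m$ dirty faces, Step 1 applies. Otherwise Lemma 2 gives $\hat U_m^k(t)\ge\mu\,\delta^{t-1}aG_t^{n-1}$. Every later payoff is at most $\delta\lambda^{n-1}\cdot\delta^{t-1}aG_t^{n-1}$, which is no larger by (3).

***Step 3: $a>1-\pi/2$.*** Induction on $m<\min\{n,T\}$ gives $\hat s_m^{m+1}=m+1$. This holds for $m=0$. For $m\ge1$, take $k=t=m+1$. The induction hypothesis gives $r\ge p_m\ge\pi$. Since $1-\pi\le(1-\mu)a$, (C.1) applies.

By Step 1 and Lemma 2(2), every level that could ever claim does so at the earliest possible period in the sequential version. This proves the result in this case.

***Step 4: $a\le1-\pi/2$.*** Argue by induction on $m$, the case $m=0$ being trivial. Suppose $\tilde s^k_m=t\le T$. By Step 1, we may replace $k$ by the lowest level that claims by $t$ in the simultaneous version, and $t$ by his stopping period.

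Then (1) and Lemma 2 give
$$\tilde D_{m-1}(t)/\tilde G_t\ge r_0:=1-a^{1/m}\ge\frac{1-a}m\ge\frac\pi{2T}.$$
By the induction hypothesis, $\hat D_{m-1}(t)\ge\tilde D_{m-1}(t)$.

The function $\tilde g_t-\hat g_t$ is concave in $t$ and at least $1/(T+1)$ at $t=2$ and $t=T$. Hence $\hat G_t/\tilde G_t\le1-p_0/(T+1)$. It follows that $r_0\le r\,[1-p_0/(T+1)]$, so $r-r_0\ge\mu$. Consequently
$$\frac{(1-r)^m}a=\Big(\frac{1-r}{1-r_0}\Big)^m\le1-\mu .$$
By (C.1), $\hat s^k_m\le t$. ∎
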